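\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\CT}{CT}

\title[Jacobi--Trudi formulas by a column operation]{Jacobi--Trudi formulas for determinantal varieties\\ by a column operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

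\begin{document}

\begin{abstract}
Sam and Weyman used BGG complexes to write the character of the coordinate ring of skew-symmetric matrices of rank $\le 2k$ as a $k\times k$ determinant. We prove their formula by induction on $k$. It suffices to check it in $2k$ variables, and there one column operation shows that both sides satisfy the same recurrence. The method also gives their other Schur function identities, from which we deduce their formulas for arbitrary highest weights.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short elementary proof of a theorem of Sam and Weyman \cite{SW}. We begin with its statement. Let $h_n$ be the complete homogeneous symmetric function and put
\[
  L_n=\sum_{d\ge 0}h_dh_{d+n}\qquad(n\in\bZ).
\]
The theorem says that for every $k$,
\begin{equation}\label{eq:main}
  \sum_{\lambda_1\le k}s_{(2\lambda)^\dagger}=\det(L_{j-i}-L_{i+j})_{i,j=1,\dots,k}.
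\end{equation}
The sum runs over the partitions with at most $2k$ rows whose columns all have even length. It is the character of the coordinate ring of skew-symmetric matrices of rank $\le 2k$, so \eqref{eq:main} is a counterpart of Gessel's formula \cite{gessel} for generic matrices. Sam and Weyman derive it from the invariant theory of the symplectic group and a complex that Zelevinsky \cite{zelevinsky} built from the BGG resolution.

Our proof compares two recurrences. Each term of the determinant is a product of $2k$ complete symmetric functions, so nothing is lost by keeping only $2k$ variables. In $2k$ variables, multiplying either side of \eqref{eq:main} by $1-x_1\cdots x_{2k}$ lowers $k$ by one. For the sum this is the removal of a column from a partition, and for the determinant it is a column operation.

Sections~\ref{sec:setup} and \ref{sec:skew} contain the whole proof of \eqref{eq:main}. The rest of the paper shows that the method reaches the other determinantal formulas of \cite{SW}. Section~\ref{sec:generic} treats generic matrices, Section~\ref{sec:spinor} the sums attached to spinors, and Section~\ref{sec:sym} symmetric matrices. In Section~\ref{sec:weights} we pass to arbitrary highest weights, without assuming the Weyl character formula for the symplectic or orthogonal Lie algebras. All of our statements concern characters: we neither use nor reprove the exactness of Zelevinsky's complex.

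\subsection*{Notation}

Symmetric functions are formal power series in $x_1,x_2,\dots$, with the notation of \cite[Chapter 7]{stanley}. We write $\nu^\dagger$ for the transpose of a partition, set $h_n=0$ for $n<0$, and put $H=\sum_n h_n$. To work \emph{in $m$ variables} means to set $x_a=0$ for $a>m$. Matrices are indexed by $i,j=1,\dots,k$, and the empty determinant is $1$.

\subsection*{Related work}

Up to the involution $s_\nu\mapsto s_{\nu^\dagger}$, the identity \eqref{eq:main} appears in work of Goulden \cite{goulden}; see \cite[Theorem 1.2]{HKKO}. There are two standard routes to identities of this kind. One turns the sum into a Pfaffian by a minor summation formula and then applies Gordon's reduction of a Pfaffian to a determinant \cite{gordon, stembridge, HKKO}. The other, due to Baik and Rains \cite{BR}, turns the sum into a group integral by representation theory and then applies the integration formulas of Weyl and Andr\'eief. There is also a bijective approach through growth diagrams \cite{krattenthaler}. Our proof of \eqref{eq:main} needs no intermediate Pfaffian, integral or bijection, and it does not use the unbounded Littlewood identity or any determinant evaluation.

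The two recurrences have classical sources. The combination of columns that we use is a Bernstein--Szeg\H{o} polynomial \cite[\S 2.6]{szego}, and the recurrence for the determinant can also be read off from the orthogonal polynomial formulas of \cite[Theorem 2.3]{BR}. Removing full columns is a familiar step in inductive proofs of Littlewood's identities, as in \cite{bressoud}. Our contribution is the observation that in exactly $2k$ variables these recurrences coincide and determine both sides. We have not found this argument in the literature.

\section{The setup}\label{sec:setup}

We use three textbook facts \cite[Chapter 7]{stanley}.
\begin{itemize}
\item Pieri's rule: $h_n s_\mu$ is the sum of the $s_\nu$ with $|\nu|=|\mu|+n$ and $\nu_1\ge\mu_1\ge\nu_2\ge\mu_2\ge\cdots$.
\item In $m$ variables, $s_\nu=0$ if $\ell(\nu)>m$. The remaining $s_\nu$ are linearly independent and satisfy $e_ms_\nu=s_{\nu+(1^m)}$.
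\item In $m$ variables, $\sum_{r=0}^m(-1)^re_rh_{d-r}$ is $1$ if $d=0$ and is $0$ otherwise.
\end{itemize}

Say that a symmetric function \emph{has at most $m$ rows} if its Schur expansion involves only partitions with $\ell(\nu)\le m$.

\begin{lemma}\label{lem:rows}
A $k\times k$ determinant whose entries are integer combinations of the $L_n$ has at most $2k$ rows. Two symmetric functions with at most $m$ rows are equal if they agree in $m$ variables.
\end{lemma}

\begin{proof}
In each degree the determinant is a linear combination of products $h_{a_1}\cdots h_{a_{2k}}$, and by Pieri's rule each factor adds at most one row. The second claim is the linear independence above.
\end{proof}

We have $L_n=L_{-n}$ and $L_{n-r}=\sum_{d\in\bZ}h_{d-r}h_{d-n}$. So the third fact gives, in $m$ variables,
\begin{equation}\label{eq:rel}
  \sum_{r=0}^m(-1)^re_rL_{n-r}=h_{-n}.
\end{equation}
We only need that this is $1$ for $n=0$ and $0$ for $n>0$.

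\section{Skew-symmetric matrices}\label{sec:skew}

Let $S_k$ and $D_k$ be the left and right sides of \eqref{eq:main}.

\begin{theorem}\label{thm:main}
We have $S_k=D_k$ for all $k\ge0$.
\end{theorem}

\begin{proof}
We use induction on $k$, starting from $S_0=D_0=1$. Let $k\ge1$. By Lemma~\ref{lem:rows}, we may work in $2k$ variables.

A partition occurring in $S_k$ either occurs in $S_{k-1}$ or has a first column of length $2k$. Removing that column leaves an arbitrary partition occurring in $S_k$. Hence
\[
  (1-e_{2k})S_k=S_{k-1}.
\]

For $j\in\bZ$, let $C_j$ be the column vector $(L_{j-i}-L_{j+i})_{i=1,\dots,k}$. Then $D_k=\det(C_1,\dots,C_k)$ and $C_{-j}=-C_j$. By \eqref{eq:rel},
\[
  \sum_{r=0}^{2k}(-1)^re_rC_{k-r}=(0,\dots,0,1)^{\mathsf T}.
\]
The left side is $(1-e_{2k})C_k$ plus a linear combination of $C_1,\dots,C_{k-1}$. Substituting it for the last column of $D_k$ gives
\[
  (1-e_{2k})D_k=D_{k-1}.
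\]

By induction $S_{k-1}=D_{k-1}$ in any number of variables. Cancelling $1-e_{2k}$ finishes the proof.
\end{proof}

\begin{example}
For $k=2$ we use four variables. The column operation is
\[
  (1-e_4)C_2-(e_1-e_3)C_1=(0,1)^{\mathsf T},
\]
and it gives $(1-e_4)D_2=L_0-L_2=\sum_{d\ge0}s_{(d,d)}$.
\end{example}

\section{Generic matrices}\label{sec:generic}

In this section there are two sets of variables, and $L_n=\sum_d h_d(x)h_{d+n}(y)$.

\begin{proposition}[Gessel]\label{prop:generic}
We have $\sum_{\ell(\nu)\le k}s_\nu(x)s_\nu(y)=\det(L_{j-i})$.
\end{proposition}

\begin{proof}
Both sides have at most $k$ rows in $x$ and in $y$, so we may keep $k$ variables of each kind. Put $q=1-e_k(x)e_k(y)$. Removing a column of length $k$ shows that multiplying the sum by $q$ lowers $k$ by one. Let $C_j=(L_{j-i})_{i=1,\dots,k}$. As in \eqref{eq:rel},
\[
  \sum_{r=0}^k(-1)^re_r(y)C_{k-r}=(0,\dots,0,1)^{\mathsf T},\qquad
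  \sum_{r=0}^k(-1)^re_r(x)C_r=0.
\]
Eliminating $C_0$ shows that $(0,\dots,0,1)^{\mathsf T}$ is $qC_k$ plus a linear combination of $C_1,\dots,C_{k-1}$. So multiplying the determinant by $q$ also lowers $k$ by one, and we conclude by induction.
\end{proof}

\section{Spinors}\label{sec:spinor}

We return to one set of variables. The remaining identities follow from Theorem~\ref{thm:main} by Pieri's rule and one more column operation. The latter is a form of Christoffel's formula; compare \cite[\S 3]{BR} and \cite[Lemma 3.3]{HKKO}.

\begin{lemma}\label{lem:diff}
If column vectors $C_1,\dots,C_{k+1}$ of length $k$ satisfy $\sum_j\alpha_jC_j=0$, then
\[
  \alpha_{k+1}\det(C_1-C_2,\dots,C_k-C_{k+1})=(\alpha_1+\dots+\alpha_{k+1})\det(C_1,\dots,C_k).
\]
\end{lemma}

\begin{proof}
Modulo the first $k-1$ differences we have $C_1\equiv\dots\equiv C_k$, and therefore $\alpha_{k+1}(C_k-C_{k+1})\equiv(\sum_j\alpha_j)C_k$. Finally, $\det(C_1-C_2,\dots,C_{k-1}-C_k,C_k)=\det(C_1,\dots,C_k)$.
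\end{proof}

\begin{proposition}\label{prop:spinor}
We have
\[
  \sum_{\ell(\nu)\le 2k+1}s_\nu=H\det(L_{j-i}-L_{i+j}),\qquad
  \sum_{\ell(\nu)\le 2k}s_\nu=\det(L_{j-i}+L_{i+j-1}).
\]
\end{proposition}

\begin{proof}
Given $\nu$, exactly one $\mu$ with even columns satisfies $\nu_1\ge\mu_1\ge\nu_2\ge\cdots$, namely $\mu=(\nu_2,\nu_2,\nu_4,\nu_4,\dots)$. It has at most $2k$ rows if and only if $\ell(\nu)\le 2k+1$. By Pieri's rule the first sum is $HS_k$, which is $HD_k$.

For the second identity we may take $k\ge1$ and work in $2k$ variables, where the two sums agree. Let $C_j=(L_{j-i}+L_{i+j-1})_{i=1,\dots,k}$, so that $C_{1-j}=C_j$. By \eqref{eq:rel},
\begin{equation}\label{eq:dep}
  \sum_{r=0}^{2k}(-1)^re_rC_{k+1-r}=0.
\end{equation}
This is a relation among $C_1,\dots,C_{k+1}$ with $\alpha_{k+1}=1$ and $\sum_j\alpha_j=\sum_r(-1)^re_r=1/H$. Put $d_{i,j}=L_{j-i}-L_{i+j}$. The $i$th entry of $C_j-C_{j+1}$ is $d_{i,j}-d_{i-1,j}$, and $d_{0,j}=0$. So the determinant of the differences is $D_k$, and Lemma~\ref{lem:diff} gives $\det(C_1,\dots,C_k)=HD_k$.
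\end{proof}

\section{Symmetric matrices}\label{sec:sym}

Let $O_m$ be the sum of the $s_\nu$ over all partitions $\nu=(\nu_1,\dots,\nu_m)$ whose $m$ entries, zeros included, have the same parity.

\begin{proposition}\label{prop:sym}
For $k\ge1$ we have
\[
  O_{2k+1}=H\det(L_{j-i}-L_{i+j-1}),\qquad
  O_{2k}=\tfrac12\det(L_{j-i}+L_{i+j-2}).
\]
\end{proposition}

\begin{proof}
Put $b_{i,j}=L_{j-i}-L_{i+j-1}$. The substitution $x\mapsto-x$ multiplies $L_n$ by $(-1)^n$, so Proposition~\ref{prop:spinor} gives $\det(b_{i,j})=\sum_{\ell(\mu)\le2k}(-1)^{|\mu|}s_\mu$. By Pieri's rule, $H\det(b_{i,j})$ has at most $2k+1$ rows, and for $\ell(\nu)\le 2k+1$ the coefficient of $s_\nu$ is
\[
  \prod_{i=1}^{2k}\ \sum_{t=\nu_{i+1}}^{\nu_i}(-1)^t.
\]
The $i$th factor is $(-1)^{\nu_i}$ if $\nu_i\equiv\nu_{i+1}\pmod 2$ and is $0$ otherwise. The number of factors is even, so the first identity follows.

For the second we work in $2k$ variables, where $O_{2k}=(1+e_{2k})O_{2k+1}$. Let $C_j=(L_{j-i}+L_{i+j-2})_{i=1,\dots,k}$, so that $C_{2-j}=C_j$. Then \eqref{eq:dep} holds again, now with $\alpha_{k+1}=1+e_{2k}$ and $\sum_j\alpha_j=1/H$. The $i$th entry of $C_j-C_{j+1}$ is $b_{i,j}-b_{i-1,j}$, and $b_{0,j}=-b_{1,j}$. So the determinant of the differences is $2\det(b_{i,j})$, and Lemma~\ref{lem:diff} gives
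\[
  \det(C_1,\dots,C_k)=2(1+e_{2k})H\det(b_{i,j})=2O_{2k}.\qedhere
\]
\end{proof}

\section{General weights}\label{sec:weights}

Let $\fg$ be $\fgl(U)$, $\fsp(U)$ or $\fso(U)$, of rank $k\ge1$, and let $E,F$ be finite-dimensional complex vector spaces. For $\fgl(U)$, put $V=\Sym(E\otimes U^*)\otimes\Sym(U\otimes F^*)$ and use the $L_n$ of Section~\ref{sec:generic}. In the other cases put $V=\Sym(E\otimes U)$. The variables $x$ and $y$ record the weights of $E$ and $F^*$. We write $M[\lambda]$ for the space of highest weight vectors of weight $\lambda$ in a $\fg$-module $M$, and $\Delta$ for the spinor representation (both half-spinor representations when $\dim U$ is even). The cases differ only in the following data.
\[
\begin{array}{c|cccc}
 \fg & \fgl_k & \fsp_{2k} & \fso_{2k} & \fso_{2k+1}\\ \hline
 \rho_i & k+1-i & k+1-i & k-i & k+\frac12-i\\
 \epsilon & 0 & -1 & 1 & -1\\
 \kappa & 1 & 1 & \frac12 & 1\\
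 c & 1 & 1 & 1 & H
\end{array}
\]

\begin{theorem}\label{thm:weights}
If $\lambda\in\bZ^k$ is dominant, then $V[\lambda]$ has character
\[
  \kappa c\,\det(L_{\lambda_i+\rho_i-\rho_j}+\epsilon L_{\lambda_i+\rho_i+\rho_j}).
\]
If $\fg=\fso(U)$ and $\lambda\in(\frac12+\bZ)^k$ is dominant, then $(V\otimes\Delta)[\lambda]$ has character
\[
  c\,\det(L_{\lambda_i+\rho_i-\rho_j-\frac12}+\epsilon L_{\lambda_i+\rho_i+\rho_j+\frac12}).
\]
\end{theorem}

We assume complete reducibility, the theorem of the highest weight, and the Cauchy decomposition $\Sym(E\otimes U)=\bigoplus_\nu\bS_\nu E\otimes\bS_\nu U$, where $\bS_\nu$ is the Schur functor with character $s_\nu$. The next lemma is classical. We include the usual open orbit argument, for which see \cite{howe}.

\begin{lemma}\label{lem:inv}
The character of $V^\fg$ is $\sum_{\ell(\nu)\le k}s_\nu(x)s_\nu(y)$ for $\fgl_k$, it is $S_k$ for $\fsp_{2k}$, and it is $O_m$ for $\fso_m$.
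\end{lemma}

\begin{proof}
The first case follows from the Cauchy decomposition and Schur's lemma. Otherwise let $G$ be the symplectic or special orthogonal group of $U$, and let $m=\dim U$. The multiplicity of $\bS_\nu E$ in $V^\fg$ is $\dim(\bS_\nu U)^G$, so we may take $\dim E=m$. A highest weight vector for $\fgl(E)$ in $V^\fg$ is then a $G$-invariant polynomial in $u_1,\dots,u_m\in U$ that transforms by a character $\nu$ under triangular substitutions of the $u_a$.

By Gram--Schmidt, these substitutions and $G$ carry a generic tuple to a fixed symplectic or orthonormal basis. Hence the multiplicity of $\nu$ is at most $1$, and it is $0$ unless $\nu$ is trivial on the elements of $G$ that are diagonal in this basis. That condition says $\nu_{2i-1}=\nu_{2i}$ for all $i$ in the symplectic case, and $\nu_1\equiv\dots\equiv\nu_m\pmod2$ in the orthogonal case. Every such $\nu$ occurs. In the symplectic case, take monomials in the leading principal Pfaffians of the Gram matrix. In the orthogonal case, take monomials in its leading principal minors and $\det(u_1,\dots,u_m)$.
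\end{proof}

To pass from the zero weight to all weights we use Weyl's orthogonality argument \cite[Chapter VII]{weyl}, with the identities already proved taking the place of his integration formula.

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Let $\chi_M(z_1,\dots,z_k)$ be the character of a $\fg$-module $M$, let $W$ be the Weyl group, and put $A_\gamma=\sum_{w\in W}\sgn(w)z^{w\gamma}$. Write $[z^\gamma]$ for the coefficient of $z^\gamma$, and put $L(z)=\sum_nL_nz^n$. From the definitions,
\[
  \chi_V=c\prod_{i=1}^kL(z_i),\qquad A_\rho=\kappa\det(z_i^{\rho_j}+\epsilon z_i^{-\rho_j}).
\]
Each row of such a determinant involves one variable, so for any $\beta$ and $\gamma$,
\begin{equation}\label{eq:coef}
  [z^\gamma]\,\det(z_i^{\beta_j}+\epsilon z_i^{-\beta_j})\,\chi_V
  =c\det(L_{\gamma_i-\beta_j}+\epsilon L_{\gamma_i+\beta_j}).
\end{equation}

We first claim that every finite-dimensional $M$ with weights in $\bZ^k$ satisfies
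\begin{equation}\label{eq:zero}
  \dim M^\fg=[z^\rho]A_\rho\chi_M.
\end{equation}
Take $\beta=\gamma=\rho$ in \eqref{eq:coef}. Up to reversing the rows and columns, the determinant is the one in Theorem~\ref{thm:main}, Proposition~\ref{prop:generic} or Proposition~\ref{prop:sym}. By these results and Lemma~\ref{lem:inv}, the character of $V^\fg$ is $[z^\rho]A_\rho\chi_V$. Comparing coefficients of monomials in $x$ and $y$ proves \eqref{eq:zero} for all tensor products of symmetric powers of $U$ and $U^*$.

Both sides of \eqref{eq:zero} are linear in $\chi_M$. By the fundamental theorem on symmetric polynomials, the characters of these tensor products span all symmetric Laurent polynomials in the case of $\fgl_k$. In the other cases they span all symmetric polynomials in the $z_i+z_i^{-1}$. This proves the claim except for $\fso_{2k}$. There both sides are unchanged when $M$ is twisted by the automorphism that inverts $z_k$, and the sum of $\chi_M$ and its twist lies in the span. So the claim holds in that case too.

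Now let $M$ be irreducible with highest weight $\mu$, possibly a spin weight. Since $A_\rho\chi_M$ is alternating, it equals $\sum_\lambda n_\lambda A_{\lambda+\rho}$, a sum over dominant weights with $n_\lambda\in\bZ$ and $n_\mu=1$. Let $\CT$ denote the constant term and let $f^*(z)=f(z^{-1})$. The weights of $M\otimes M^*$ lie in $\bZ^k$, so \eqref{eq:zero} and Schur's lemma give
\[
  \sum_\lambda n_\lambda^2=\frac1{|W|}\CT(A_\rho^*A_\rho\chi_M\chi_M^*)
  =[z^\rho]A_\rho\chi_{M\otimes M^*}=\dim(M\otimes M^*)^\fg=1.
\]
Hence $A_\rho\chi_M=A_{\mu+\rho}$. By complete reducibility, $\dim M[\lambda]=[z^{\lambda+\rho}]A_\rho\chi_M$ for every finite-dimensional $M$.

Apply this to the weight spaces of $V$ for $\fgl(E)$ and $\fgl(F)$. Then \eqref{eq:coef} with $\beta=\rho$ and $\gamma=\lambda+\rho$ gives the first formula. For the second, put $\beta=\rho+(\frac12,\dots,\frac12)$. Summing $A_{\mu+\rho}$ over the one or two highest weights $\mu$ of $\Delta$ gives $A_\rho\chi_\Delta=\det(z_i^{\beta_j}+\epsilon z_i^{-\beta_j})$, and \eqref{eq:coef} applies again.
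\end{proof}

\begin{remark}
A reader who grants the Weyl character formula needs only \eqref{eq:coef} and the last paragraph of the proof. In the language of group integrals, that derivation is known \cite{BD, GT}.
\end{remark}

\begin{remark}
For $\fso_{2k+1}$, the element $-1$ of the orthogonal group acts on $V$ by the parity of the degree. So the characters of the eigenspaces $V[\lambda]^\pm$ considered in \cite{SW} are the parts of even and odd degree of the first formula in Theorem~\ref{thm:weights}.
\end{remark}

\begin{remark}
Our formulas differ from the June 2022 version of \cite{SW} by two misprints in that version. Its display for $O_{2k+1}$ has a plus sign inside the determinant, although the proposition being specialized has a minus sign. Its two spinor proofs arrive at our determinants, but the final reversal of rows and columns should change $-i+j$ to $i-j$ in the first subscript.
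\end{remark}

\end{document}
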